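# Robustness of the gap–stripe–spot sequence in a dryland vegetation model, from onset to large amplitude

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of dryland vegetation models often pass from gaps to labyrinths to spots as precipitation falls. For the model by Rietkerk et al., Gowda, Chen, Iams and Silber proposed the sign of a quadratic amplitude coefficient as a proxy for this sequence. They evaluated it on two parameter planes and in one asymptotic limit. We determine its sign on the entire seven-dimensional parameter space: it is always positive at the lower Turing point, and changes sign exactly once at the upper one. We then treat the fully nonlinear patterns, for fast surface water diffusion and a parameter set containing the standard values. We prove that nondegenerate symmetric critical shapes of the Ohta–Kawasaki energy give steady states with the same stability, although no variational structure is available for the model. This yields stable large-amplitude gaps, stripes and spots, whose limiting vegetation cover is affine in precipitation. The least energetic of the three follows the standard sequence, with explicit transition values.

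## 1. Introduction

The sequence "gaps → labyrinth → spots" appears in several models of vegetation on flat terrain [2, 3], and has been suggested as a warning of desertification. Its usefulness depends on whether it survives changes in poorly known parameters.

Gowda et al. [1], building on [4], examined this for the model by Rietkerk et al. [2] (R02). In their simulations the sequence occurred where the quadratic coefficient $a$ of the hexagonal amplitude equations was negative at the upper Turing point and positive at the lower one. They recovered these signs at leading order for fast surface water diffusion. The rest of the parameter space remained unexplored, and the evidence for the large-amplitude patterns was numerical.

Later analysis has largely concerned two-field models. Hill [5] treats localised patterns near onset, and Jaïbi et al. [6] construct large-amplitude patterns in one dimension. Byrnes et al. [7] construct isolated radial spots and gaps, and argue formally that they are unstable unless small. Analogies with phase separation are developed in [8, 9].

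Outside ecology, nonlocal interface laws are known for activator–inhibitor systems with a scalar front [10, 11]. The length scale we use is that of Nishiura and Suzuki [12], who also studied interface stability in the variational copolymer problem. For mass-conserving systems, an effective interfacial tension is derived in [13], and radial layers are constructed in [14], with stability left to later work. These results do not cover R02, whose front has two components and is not explicit. We know of no earlier proof that R02 has stable large-amplitude planar patterns.

Here we address both questions left by [1]. Section 2 recalls the model, Section 3 sets up two reductions, Section 4 states the results, and Section 5 discusses their scope. The proofs are in the appendices.

## 2. Background

### 2.1 Model by Rietkerk et al. (2002)

Surface water $h$, soil water $w$ and biomass $n$ satisfy
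$$
\begin{aligned}
h_t&=p-I(n)h+D_h\Delta h,\\
w_t&=-\nu w+I(n)h-\gamma G(w)n+D_w\Delta w,\\
n_t&=(G(w)-\mu)n+\Delta n,
\end{aligned}\tag{1}
$$
where $I(n)=\alpha(n+f)/(n+1)$ and $G(w)=w/(w+1)$. As in [1], the admissible parameters are $0<f,\mu<1$, $\alpha,\nu,\gamma>0$ and $1\le D_w<D_h$.

The uniform vegetated state with biomass $n$ has
$$
w=w_0=\frac{\mu}{1-\mu},\qquad p=I(n)h=\gamma\mu(n+n_*),\qquad n_*=\frac{\nu}{\gamma(1-\mu)}.
$$
It meets bare soil at $p_0=\gamma\mu n_*$. Along this branch the infiltration feedback is measured by
$$
b(n)=\frac{I'(n)h}{\gamma\mu}=\frac{(1-f)(n+n_*)}{(n+1)(n+f)},\qquad b_0=b(0).
$$
We have $b>1$ exactly when $(n+f)^2<(1-f)(n_*-f)$. This holds for some $n>0$ only if $b_0>1$. In that case $b$ is decreasing, and equals 1 at a unique $n_s>0$.

### 2.2 Analysis of patterns near onset

A Turing point is a value of $p$ at which the determinant of the linearisation has a double zero at some squared wave number $k>0$. Near such a point, the amplitudes on a hexagonal lattice obey $\dot z_1=(\text{linear})+a\bar z_2\bar z_3+\cdots$ and its cyclic permutations. Small gaps can be stable only if $a<0$, and small spots only if $a>0$.

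## 3. Methods

### 3.1 Turing point calculations

We parametrise Turing points by their biomass, and solve for $\eta=\alpha/D_h$. Put $m=G'(w_0)n=(1-\mu)^2n$ and
$$
u=\frac k\mu,\qquad x=\frac{\nu k}{\gamma\mu m},\qquad y=\frac{D_wk^2}{\gamma\mu m},
$$
$$
P=1+u+x+y,\qquad \rho=\frac{x+y}{P},\qquad \theta=\frac{u+x+2y}{P}.
$$
Appendix A shows that the Turing points form the curve
$$
P^2=b(1-y),\qquad \eta(n)=\frac{k\theta(n+1)}{(1-\theta)(n+f)},\qquad 0<n<n_s,\tag{2}
$$
where the first equation has a unique positive root $k(n)$. It also shows that $a$ has the sign of
$$
S(n)=\rho\Big(1-\frac{k}{1-\mu}\Big)-(1-\theta)\frac{n}{n+1}-\theta\frac{n}{n+f}.\tag{3}
$$

### 3.2 Sharp-interface calculations

For large amplitudes we assume the following.

**(H)** $D_w=1$, $b_0>1$, and either

- (i) $\nu/\mu\ge\max\{1/4,\ 1-1/b_0\}$, or
- (ii) $(\mu,\nu,\gamma)=(0.5,0.4,0.1)$.

Case (i) includes all $\nu\ge\mu$. Case (ii) gives the values used throughout [1], with every $\alpha>0$ and every $f$ that permits a Turing point, namely $0<f<8/9$.

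Set $s=w+\gamma n$ and $U=(s,n)$. The last two equations of (1) become $U_t=\Delta U+F(U,h)$, where
$$
F=\big(g(n)-\nu s,\ n(G(s-\gamma n)-\mu)\big),\qquad g(n)=hI(n)+\gamma(\nu-\mu)n.
$$
Appendix B shows that, at a constant surface water level $h_M$, this system has a stable stationary front between bare soil and a state with biomass $n_+>n_s$. The front speed has derivative $c_1>0$ with respect to $h$. Define
$$
p_-=h_MI(0),\qquad p_+=h_MI(n_+),\qquad J=p_+-p_-,\qquad \phi=\frac{p-p_-}{J}.\tag{4}
$$

Fix a flat torus $\mathbb T$. We study (1) on $L\mathbb T$ for large $L$, and set $\sigma=L^3/D_h$. For a smooth set $E\subset\mathbb T$, let $\Gamma$ be its boundary, $d$ the signed distance (positive outside), and $\kappa=\Delta d|_\Gamma$ the curvature. Let $\mathcal G$ remove the mean of a function and apply $(-\Delta)^{-1}$. The sharp-interface Ohta–Kawasaki energy [15] is
$$
\mathcal E(E)=|\Gamma|+\tfrac12c_1J\sigma\int_{\mathbb T}|\nabla\mathcal G1_E|^2 .
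$$

We call $E=-E$ a *limit pattern* if it has area fraction $\phi\in(0,1)$ and is critical for $\mathcal E$ at fixed area. Criticality means that $\kappa+c_1J\sigma\mathcal G1_E$ is constant on $\Gamma$. The second variation [16] is the quadratic form of
$$
\mathcal J\psi=-\psi''-\kappa^2\psi+c_1J\sigma\big(\psi\,\partial_d\mathcal G1_E+\mathcal G(\psi\delta_\Gamma)\big),\qquad \int_\Gamma\psi=0.
$$
Its kernel contains the translation modes $\mathbf e\cdot\nabla d$, $\mathbf e\in\mathbb R^2$. We call $E$ *nondegenerate* if the kernel contains nothing else.

## 4. Results

### 4.1 Quadratic coefficient analysis

Write $a_\ell$ and $a_u$ for the coefficient at the lower and upper Turing points $p_\ell<p_u$.

**Theorem 1.** *Consider any admissible parameters. If $b_0\le1$, there are no Turing points. If $b_0>1$, there are numbers $0<\eta_a<\eta_d$, depending only on $(\mu,\nu,\gamma,f,D_w)$, which give the following classification.*

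| Range of $\eta=\alpha/D_h$ | Turing points | Signs |
|---|---|---|
| $\eta>\eta_d$ | none | |
| $\eta=\eta_d$ | one | $a>0$ |
| $\eta_a<\eta<\eta_d$ | exactly two | $a_\ell>0,\ a_u>0$ |
| $\eta=\eta_a$ | exactly two | $a_\ell>0,\ a_u=0$ |
| $\eta<\eta_a$ | exactly two | $a_\ell>0,\ a_u<0$ |

*Here $\eta_d$ is the maximum of $\eta(n)$, and $\eta_a$ is its value at the unique zero of $S$.*

The sign condition of [1] is thus equivalent to the single inequality $D_h>\alpha/\eta_a$. No admissible parameters give $a<0$ at both points.

### 4.2 Large-amplitude patterns

We call a steady state *stable* if every small perturbation on the same torus converges exponentially to a translate of it. No symmetry is imposed on the perturbation.

**Theorem 2.** *Assume (H), and let $E$ be a nondegenerate limit pattern with $\sigma>0$. For all large $L$, the model on $L\mathbb T$ with $D_h=L^3/\sigma$ and $p=p_-+J\phi$ has a positive steady state with these properties.*

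1. *As $L\to\infty$, $h=h_M+O(1/L)$, and $n(L\,\cdot)\to n_+1_E$ locally uniformly off $\Gamma$.*
2. *The state is stable if the second variation at $E$ is nonnegative. Otherwise it has an eigenvalue with positive real part.*

*The lower bound on $L$ is uniform over compact smooth families of nondegenerate limit patterns having the same continuous symmetries. Such families may extend to $\sigma=0$.*

The set $E$ may have any number of components. Replacing $E$ by its complement preserves $\mathcal E$. Each stable spot pattern supplied by the theorem at precipitation $p$ therefore has a stable gap counterpart at $p_-+p_+-p$.

### 4.3 The pattern sequence

As in [1], we idealise labyrinths as stripes.

**Corollary 3.** *Assume (H), and let $\mathbb T$ be the hexagonal torus with shortest period 1. Restrict $\phi$ to compact subsets of the intervals below. There are $L_0,\sigma_0>0$ such that, for $L_0\le L\le(\sigma_0D_h)^{1/3}$, the model has*

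- *stable gaps for $1-\pi/(2\sqrt3)<\phi<1$,*
- *stable stripes for $0<\phi<1$,*
- *stable spots for $0<\phi<\pi/(2\sqrt3)$.*

*As $p$ decreases, the pattern of least $\mathcal E$ among these changes from gaps to stripes at $p_+-J\phi_c$, and from stripes to spots at $p_-+J\phi_c$, where*
$$
\phi_c=\frac{2}{\sqrt3\,\pi}+O(\sigma)\approx0.368 .
$$
*For large $D_h$, this applies in particular to the critical lattice of the upper Turing point.*

*Proof.* At $\sigma=0$ take a disc, its complement, and a strip along a shortest period. The disc is embedded when its radius $r$ is below $1/2$, that is, when $\phi<\pi/(2\sqrt3)$. The operator $\mathcal J$ is $-\psi''-\psi/r^2$ on a circle, and $-\psi''$ on the two edges of the strip. On mean-zero functions both are nonnegative, and their kernels consist of translations.

The implicit function theorem, applied to even perturbations, continues these sets smoothly to small $\sigma$, and strips remain strips. Translations stay in the kernel and the other eigenvalues stay positive, so Theorem 2 applies.

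At $\sigma=0$ the energies of spots, stripes and gaps are $(2\sqrt3\pi\phi)^{1/2}$, $2$ and $(2\sqrt3\pi(1-\phi))^{1/2}$. They cross transversally at the stated values. Finally, $k\asymp D_h^{-1/2}$ at the upper Turing point [1, Appendix B]. Its lattice therefore has $L\asymp D_h^{1/4}$. ∎

At $\sigma=0$ the least of these three is the global minimiser, by the isoperimetric theorem for flat tori [17].

Note that $p_-<p_0<p_\ell<p_u<p_+$. Stable patterns therefore exist beyond both Turing points, and also where uniform vegetation is impossible. For case (ii) with $f=0.2$, Appendix B gives $p_-<0.167$ and $p_+<0.75$. For small $\sigma$, the change from stripes to spots then lies below $0.39$, whereas $p_\ell>p_0=0.4$.

## 5. Discussion

Theorem 1 replaces the sampling and asymptotics of [1] by a complete classification. It also shows that $a$ never vanishes where the Turing points merge. The degenerate bifurcation that produces a small-amplitude standard sequence in [4] therefore does not occur in R02.

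Theorem 2 supplies a mechanism at large amplitude. Stationary fronts fix the surface water level, the water balance then fixes the cover (4), and the interfaces behave like those of a copolymer melt. On the Turing lattice, the limiting transition covers of about 63% and 37% are the same for all parameters satisfying (H).

This mechanism also qualifies the proxy. At the standard values and in the regime of Corollary 3, spots are not the least energetic pattern at $p_\ell$, although $a_\ell>0$. This is consistent with the observation in [1] that the transition to spots moves to lower precipitation as $D_h$ grows.

The large-amplitude results have limits. They require (H), give no numerical value for $L_0$, and concern perturbations with the period of the chosen torus. The ordering in Corollary 3 ranks coexisting stable states by energy, and does not say where a slowly drying trajectory jumps between them. Indeed, the overlap of the stability intervals allows strong hysteresis. Locating those jumps, and describing disordered labyrinths, remain open.

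## Appendix A. Turing points and the quadratic coefficient

Auxiliary symbols are local to each appendix, except that Appendix D continues Appendix C. Here we prove Theorem 1.

**The Turing curve.** Put $\delta=I(n)/D_h$. The Jacobian in $(h,w,n)$ is
$$
\begin{pmatrix}-I-D_hk&0&-\gamma\mu b\\ I&-\nu-\gamma m-D_wk&\gamma\mu(b-1)\\0&m&-k\end{pmatrix},
$$
with determinant $-D_h\gamma\mu mk\,[(1+\delta/k)P-b]$. Since $k\partial_kP=\theta P$, a double zero occurs exactly when
$$
\frac{\delta}{k+\delta}=\theta,\qquad P=(1-\theta)b .
$$
Using $1-\theta=(1-y)/P$ gives (2). In the first equation of (2), the left side increases from 1 with $k$, and the right side decreases from $b$. A positive root thus exists exactly when $b>1$, and it is unique and smooth in $n$.

**Number of Turing points.** The inequality $(1+\delta/k)P<b$ can be rewritten as
$$
\Psi:=(n+f)\left\{\frac{[\,n+1+\eta(n+f)/k\,]P}{1-f}-1\right\}<n_*-f .
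$$
The constant term inside the braces is positive, so $\Psi$ is a sum of Laurent monomials in $(n,k,\eta)$ with positive coefficients. These include $n$, $k$ and $\eta/k$. Hence $\Psi$ is strictly convex in $(\log n,\log k,\log\eta)$.

The curve (2) is $\min_k\Psi=n_*-f$, and $\Psi$ increases with $\eta$. It follows that $\log\eta(n)$ is strictly concave in $\log n$. As $n\to0$, we have $\eta(n)\to0$ because $\Psi$ contains the monomial $\eta/n$. As $n\to n_s$, we have $\eta(n)\to0$ because $k,\theta\to0$. So $\eta(n)$ has a single maximum $\eta_d=\eta(n_d)$, and takes each smaller value exactly twice.

**Formula for $a$.** The right and left null vectors are
$$
(H,W,1)=\Big(-\frac{\theta I'h}{I},\frac km,1\Big),\qquad \Big(\theta,\,1,\,\gamma+\frac{\nu+D_wk}{m}\Big).
$$
Their scalar product, multiplied by $m$, is
$$
\nu+\gamma m+(1+D_w)k-\frac{\nu+\gamma m+2D_wk}{D_h},
$$
which is positive because $D_h>D_w\ge1$. Projecting the quadratic terms as in [1, Appendix A] therefore shows that $a$ is a positive multiple of
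$$
(1-\theta)\big(I'H+\tfrac12I''h\big)+\frac{\nu+D_wk}{m}\big(G'W+\tfrac12G''nW^2\big).
$$
Introduce
$$
N_1=\frac n{n+1},\quad N_f=\frac n{n+f},\quad N_*=\frac n{n+n_*},\quad \tau=\frac k{1-\mu},\quad M=(1-\theta)N_1+\theta N_f .
$$
The two brackets equal $-\gamma\mu bM/n$ and $k(1-\tau)/n$. The whole expression is thus $(\gamma\mu P/n)[\rho(1-\tau)-M]$, which proves (3).

**The lower Turing point.** From here on, primes denote $n\,d/dn$ along the curve (2). We have
$$
\beta:=-b'/b=N_1+N_f-N_*>0,\qquad bN_*=N_f-N_1 .
$$
Differentiate $(1+\delta/k)P=b$ logarithmically. The terms in $k'$ cancel, leaving $\theta\eta'/\eta=\rho-M-(N_f-N_*)$. Hence
$$
S=\theta\eta'/\eta+(N_f-N_*-\rho\tau).\tag{A1}
$$
Let $R=N_f/N_*$. Then $R>b>P>1$ and $N_*<1/R$. Consequently
$$
\tau=\frac{\mu xN_*}{1-N_*}<\frac{xN_*R}{R-1},\qquad \rho x\le\frac{(P-1)^2}{P}<\frac{(R-1)^2}{R}.
$$
These give $\rho\tau<N_*(R-1)=N_f-N_*$. By (A1), $S>0$ on $(0,n_d]$.

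**The upper Turing point.** As $n\to n_s$, $S\to-N_1<0$. Write $S=\rho(1-\Omega)$ with $\Omega=\tau+M/\rho$. It suffices to show that $\Omega'>0$ at every zero of $S$.

Define $\xi=-x'/x$, so that $u'=(1-\xi)u$, $\tau'=(1-\xi)\tau$ and $y'=(1-2\xi)y$. With $Y=y/(1-y)$, differentiating $P^2=b(1-y)$ gives
$$
2\xi(\theta+Y)=\beta+2(\theta-\rho)+Y.\tag{A2}
$$
Thus $\xi>0$. Since $1/b=(1-\theta)^2/(1-y)>1-2\theta$,
$$
\beta=2N_1+(N_f-N_1)(1-1/b)<2M .
$$
At a zero of $S$ we have $M<\rho$, so (A2) gives $\xi<1$. This has three consequences.

- Both $\tau'$ and $u'$ are positive.
- $(x+y)'<0$. This is immediate if $y'\le0$. If $y'>0$, then $P^2=b(1-y)$ decreases while $u$ increases. Hence $1/\rho=1+(1+u)/(x+y)$ increases.
- The ratio $\theta/\rho-1=(u+y)/(x+y)$ has logarithmic derivative $1-\xi\frac{y}{u+y}-(1-\xi)\frac y{x+y}>0$.

Every term in
$$
\Omega'=\tau'+\frac{(1-\theta)N_1'+\theta N_f'}{\rho}+N_1(1/\rho)'+(N_f-N_1)(\theta/\rho)'
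$$
is therefore positive. So $S$ has exactly one zero, and it lies in $(n_d,n_s)$. ∎

## Appendix B. The stationary front

**Proposition B.** *Assume (H). For $h$ near some $h_M$, there is a smooth family of decreasing fronts*
$$
Q_{zz}+c(h)Q_z+F(Q,h)=0,\qquad Q(\mp\infty;h)=U_\pm(h),
$$
*joining linearly stable vegetated ($U_+$) and bare ($U_-$) states, with $c(h_M)=0$ and $c_1=c'(h_M)>0$. The fronts and their derivatives converge exponentially. At $h_M$, the spectrum of $\mathcal L_0=\partial_z^2+F_U(Q,h_M)$ in $\operatorname{Re}\lambda\ge0$ is the simple eigenvalue 0.*

We modify $G$ for $w<-1/2$ so that it is smooth with $G'>0$ on $\mathbb R$. This does not affect the positive solutions constructed later.

**Bistability.** Vegetated equilibria have $w=w_0$ and $e(n):=hI(n)-\gamma\mu(n+n_*)=0$. The concave function $e$ has two positive roots $n_1<n_s<n_+$ exactly when $h_s<h<h_t$. Here $h_s$ is the fold at $n_s$, and $h_t=p_0/I(0)$.

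In this range bare soil is stable. At a vegetated equilibrium, $F_U$ has negative trace and determinant $-me'(n)$, so $n_1$ is unstable and $n_+$ is stable. The system is cooperative on $0\le n\le n_+$, and irreducible for $n>0$, provided
$$
g'(n_+)=\gamma\big(\mu b(n_+)+\nu-\mu\big)>0.\tag{B1}
$$
This quantity decreases with $h$. At $h_t$ we have $n_+=b_0-1$ and $b(n_+)=1/b_0$. So in case (i), (B1) holds for all $h\in(h_s,h_t)$.

We use the following results of [18, Chapters 3 and 4]. Suppose a cooperative system has two ordered, linearly stable equilibria and a single intermediate one, which is unstable with irreducible Jacobian. Then it has a monotone front, unique up to translation and with a unique speed. If the linearisation about the front is irreducible, its only spectrum in $\operatorname{Re}\lambda\ge0$ is the simple eigenvalue 0, and the adjoint eigenfunction $Z$ has one sign.

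The implicit function theorem continues each front smoothly in $h$. The continued fronts remain monotone, by continuity on a large interval and by the maximum principle in the tails (applied first to $n$, then to $Q_z$). By uniqueness, $c(h)$ is continuous wherever (B1) holds. Normalise $\int Z\cdot Q_z=1$, so that $Z<0$. Since $F_h=(I,0)$, differentiation gives
$$
c'(h)=-\int Z\cdot F_h\,dz>0.\tag{B2}
$$
It remains to show that $c$ takes both signs.

**A comparison test.** Call $(w,n)$ a *bump* if, on a compact interval,
$$
n''+n(G(w)-\mu)\ge0,\qquad w''+\gamma n''-\nu(w-w_0)+e(n)\ge0,\tag{B3}
$$
with $0\le n\not\equiv0$, $U<U_+$, and $U\le U_-$ at the endpoints.

A bump forces $c>0$. Otherwise $Q$ is a stationary supersolution, and sliding the bump in from $z=-\infty$ produces a first contact at an interior point. This contradicts the strong maximum principle. In the same way, $c<0$ if there is a supersolution above $U_-$ that is at least $U_+$ at its endpoints and has $n<n_+$ somewhere.

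**Near $h_s$.** At $h_s$, $e=-K(n-n_s)^2+O(|n-n_s|^3)$ with $K>0$, and $g'(n_s)=\gamma\nu>0$. Let $u(y)=-1-2\cos ky$ on $|ky|\le\pi$. Since $u''<0$ near the zeros of $u$, we can fix $k$ and then $\vartheta>0$ so small that
$$
(\gamma+\nu/m)u''+\nu\vartheta/m-Ku^2<0 .
$$
Take $y=\sqrt t\,z$, $n=n_s+tu$ and $w=w_0-t^2(u''+\vartheta)/m$. Up to $O(t^3)$, the expressions in (B3) are $-\vartheta t^2$ and $t^2$ times the displayed quantity. For small $t$ this is a strict supersolution of the required kind. It persists for $h$ slightly above $h_s$, so $c<0$ there.

**Near $h_t$.** At $h_t$ put $A=e'(0)/\nu>0$. On $|kz|\le\pi$ take
$$
n=t(1+\cos kz),\qquad w=w_0+A(n-t),\qquad k^2=tAG'(w_0).
$$
For small $t$, the function $n(G-\mu)$ is convex in $n$, with tangent $k^2(n-t)=-n''$ at $n=t$. This gives the first inequality of (B3). The second expression is $\nu At+O(t^2)>0$. The bump persists slightly below $h_t$, which settles case (i).

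**The standard values.** In case (ii), condition (i) holds if $f\ge8/13$. For $0<f\le8/13$, choose $h$ so that $\alpha h=H:=0.92-0.44f$. Then $fH<0.4$ and $e(3)>0$, so $h_s<h<h_t$ and $n_+>3$. We also have
$$
H-0.35<0.6\sqrt{H(1-f)},\qquad H>\frac2{3+2f}+\frac{0.6+1.23k^2}{3+f},\tag{B4}
$$
where $k^2=0.3(1-f)/(3+2f)$. By convexity in $f$, only the endpoints need checking. At $f=0$ the inequalities read $0.57<0.575\ldots$ and $0.92>0.907\ldots$. At $f=8/13$ they read $0.2992\ldots<0.2998\ldots$ and $0.6492\ldots>0.6479\ldots$.

At the zero of $g'$ we have $e'<0$ and $e=H-0.35-0.6\sqrt{H(1-f)}<0$. That zero therefore lies beyond $n_+$, and (B1) holds.

On $|kz|\le\pi$ take
$$
n=\tfrac32(1+\cos kz),\qquad w=A\,\frac{n+f}{n+1},\qquad A=\frac5{3+2f}.
$$
Again $n(G-\mu)$ is convex in $n$, with tangent $k^2(n-\frac32)=-n''$ at $n=\frac32$. The second expression in (B3), multiplied by $n+1$, is
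$$
(H-0.4A)(n+f)-\Big[0.05n(n+1)+0.1k^2(n-\tfrac32)(n+1)+A(1-f)k^2j(n)\Big],
$$
where, on $[0,3]$,
$$
j=\frac{-n^2+5.5n-1.5}{(n+1)^2}=\frac n8+\frac{(3-n)(n^2+13n-4)}{8(n+1)^2}\le\frac n8+0.36\,n(3-n).
$$
The last step uses $2.88n^3+4.76n^2-10.12n+4\ge0$, which follows on bounding $n^3$ and $n^2$ below by their tangents at $2/3$.

Now use $n(n+1)=4n-n(3-n)$ and $(n-\frac32)(n+1)\le2n-n(3-n)$, together with $A(1-f)\le5/3$ and $k^2\le0.1$. The square bracket is at most
$$
n(0.2+0.41k^2)+n(3-n)(0.5k^2-0.05)\le(0.6+1.23k^2)\frac{n+f}{3+f}.
$$
So (B4) gives (B3). At the endpoints, $s=Af<Hf/\nu$, which is the bare-soil value. At the maximum of $s$, (B3) gives $\nu s\le g(3)<g(n_+)$, so $U<U_+$. We thus have a bump, and $h_M$ exists with $\alpha h_M<H$. ∎

For $f=0.2$ this yields $\alpha h_M<0.832$ and $n_+<7$. Hence $p_-<0.167$ and $p_+<0.75$.

## Appendix C. Construction of the patterns

We use a Lyapunov–Schmidt reduction onto the interface, a method developed for scalar variational equations in [19, 20].

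**Setting.** Put $\varepsilon=1/L$. On $\mathbb T$ the model reads
$$
U_t=\varepsilon^2\Delta U+F(U,h),\qquad h_t=(\varepsilon\sigma)^{-1}\Delta h+p-I(n)h .
$$
Near $\Gamma$ we use arclength $\ell$, distance $d$, and $z=d/\varepsilon$. Let $\chi(d)$ be a cutoff supported in a tubular neighbourhood and equal to 1 near $\Gamma$, and let $\chi_\varepsilon=\chi(d/\sqrt\varepsilon)$. Let $Q_\varepsilon(\cdot\,;h)$ be $Q(z;h)$, cut off to $U_\pm(h)$ within $\{\chi=1\}$. Cutting off exponential tails causes errors smaller than any power of $\varepsilon$, which we omit. Write $Q'=Q_z(\cdot\,;h_M)$ and
$$
q=\chi_\varepsilon Q',\qquad \Pi W=\int\chi_\varepsilon Z\cdot W\,dz,\qquad \mathcal L_\varepsilon=\varepsilon^2\Delta+F_U(Q_\varepsilon(\cdot\,;h_M),h_M).
$$

Our norms are $\|W\|_0=\varepsilon^{-1/2}\|W\|_{L^2(\mathbb T)}$ and $\|W\|_2=\sum_{i\le2}\varepsilon^i\|\nabla^iW\|_0$. An unmarked norm is that of $L^2(\Gamma)$. We use the scaled Sobolev inequality $\|W\|_\infty\le C\varepsilon^{-1/2}\|W\|_2$, and the trace embeddings of $H^1$ in $L^\infty_\ell L^2_d$ and $C^{1/2}_dL^2_\ell$. All constants are uniform over the families in Theorem 2.

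**Lemma C.** *Let $\varepsilon$ be small, $\operatorname{Re}\lambda\ge0$, $\Pi W=0$, $\psi\in L^2(\Gamma)$, and $(\mathcal L_\varepsilon-\lambda)W+\psi q=R$. Then*
$$
\|W\|_2+\|\psi\|\le C\|R\|_0,\qquad \|\psi-\Pi R\|\le C\varepsilon\|R\|_0 .
$$
*For $\lambda=0$, such a pair $(W,\psi)$ exists for every $R\in L^2$.*

*Proof.* First consider $\mathcal L_0+\varepsilon^2\partial_\ell^2$ on $\Gamma\times\mathbb R$. By Proposition B and sectoriality,
$$
\|u\|_{H^2}+|\lambda'|\,\|u\|_{L^2}\le C\|(\mathcal L_0-\lambda')u\|_{L^2}
$$
whenever $\int Z\cdot u=0$ and $\operatorname{Re}\lambda'\ge0$. A Fourier series in $\ell$ only adds nonnegative numbers to $\lambda$. This gives solvability and the first estimate on the cylinder. Fourier series on $\mathbb T$ do the same for the outer operators $\varepsilon^2\Delta+F_U(U_\pm)$.

Apply these estimates to $\chi_\varepsilon W$ and to the two parts of $(1-\chi_\varepsilon)W$. Commutators and curvature terms are $O(\sqrt\varepsilon)\|W\|_2$ and can be absorbed. This proves the first estimate.

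For existence, solve the model problems with data $\chi_\varepsilon R$ and $(1-\chi_\varepsilon)R$, and glue with slightly wider cutoffs. Remove the exponentially small value of $\Pi W$ by subtracting a multiple of $q$. The result is a right inverse up to $O(\sqrt\varepsilon)$, and a Neumann series makes it exact.

For the second estimate, apply $\Pi$ to the equation. It annihilates the cylinder operator acting on $W$. The remaining coefficients are $O(\varepsilon(1+|z|))$, and $Z$ decays exponentially. ∎

**The sharp-interface problem.** We work with even functions that share any continuous translation symmetry of $E$. For small $\zeta\in H^2(\Gamma)$, pull the equations back by $(\ell,d)\mapsto(\ell,d+\chi\zeta)$. Let $\varrho$ be the Jacobian and $\Delta_\zeta$ the pulled-back Laplacian. By the trace embeddings, $\Delta_\zeta:H^2\to L^2$ depends smoothly on $\zeta$. Where $\chi=1$,
$$
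\Delta_\zeta=\partial_d^2+\frac\kappa j\partial_d+\big(j^{-1}(\partial_\ell-\zeta'\partial_d)\big)^2,\qquad j=1+\kappa(d+\zeta).
$$
Write $h=h_M+\varepsilon v$, and let $P_0$ denote the mean. For $\sigma>0$, the steady surface water equation is equivalent to
$$
\varrho\Delta_\zeta v+\sigma(1-P_0)[\varrho(p-Ih)]=0,\qquad P_0[\varrho(p-Ih)]=0.\tag{C1}
$$
This form is regular at $\sigma=0$.

Replace $p-Ih$ by $J(\phi-1_E)$ in (C1), and require that the curvature of the displaced interface equal $c_1v$. The resulting problem is solved by $\zeta=0$ and $v_0=\text{const}-\sigma J\mathcal G1_E$. Its derivative there is
$$
\mathcal A=(\mathcal A_1,\mathcal A_2):H^2(\Gamma)\times H^2(\mathbb T)\to L^2(\Gamma)\times\big(L^2_0(\mathbb T)\times\mathbb R\big),
$$
where $\mathcal A_1(\zeta,v_1)=-\zeta''-\kappa^2\zeta-c_1v_1|_\Gamma$ and $L^2_0$ denotes mean-zero functions. Up to compact terms $\mathcal A$ is triangular, and it has index zero.

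An element of the kernel has $\int_\Gamma\zeta=0$ and $v_1-\chi\zeta\partial_dv_0=\text{const}-\sigma J\mathcal G(\zeta\delta_\Gamma)$. Hence $\mathcal J\zeta$ is constant, and $\zeta$ is a translation mode. Translation modes are odd, so $\mathcal A$ is invertible on our class of functions.

**The ansatz.** Let $n_\varepsilon$ be the biomass component of $Q_\varepsilon(\cdot\,;h_M)$. Define $v_\varepsilon$ by
$$
-\Delta v_\varepsilon=\sigma(1-P_0)\big(p-h_MI(n_\varepsilon)\big),\qquad P_0v_\varepsilon=P_0v_0 .
$$
It is uniformly Lipschitz. Its source differs from that of $v_0$ by a layer of width $\varepsilon$, so $v_\varepsilon-v_0$ is $O(\varepsilon)$ in $H^1$ and $O(\varepsilon^{1/2})$ in $H^2$. We seek
$$
v=v_\varepsilon+v_1,\qquad U=Q_\varepsilon(\cdot\,;h)+\varepsilon W,\qquad\Pi W=0,
$$
with $X=(\zeta,v_1,W)$ in the ball
$$
|X|:=\|\zeta\|_{H^2}+\|v_1\|_{H^2}+\varepsilon^{1/4}\|W\|_2\le\varepsilon^{7/8}.
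$$

Using the front equation, and taking gradients in the pulled-back metric, the $U$ equation divided by $\varepsilon$ is
$$
\begin{aligned}
0={}&\Big(\Delta_\zeta d-\frac{c(h)}\varepsilon\Big)Q_z+\frac{\zeta'^2}{\varepsilon j^2}Q_{zz}\\
&+2\varepsilon Q_{zh}\nabla d\cdot\nabla v+\varepsilon^2Q_h\Delta_\zeta v+\varepsilon^3Q_{hh}|\nabla v|^2\\
&+\varepsilon^2\Delta_\zeta W+\varepsilon^{-1}\big[F(Q_\varepsilon+\varepsilon W,h)-F(Q_\varepsilon,h)\big].
\end{aligned}
$$
We write this equation and (C1) as
$$
\mathcal L_\varepsilon W+\mathcal A_1(\zeta,v_1)q+B(\zeta)+N_1(X)=0,\qquad\mathcal A_2(\zeta,v_1)+N_2(X)=0,\tag{C2}
$$
where $B=\varepsilon^{-1}\zeta'^2\chi_\varepsilon Q''$. On the ball, with $N_1$ measured in $\|\cdot\|_0$,
$$
N_1(0),\,N_2(0)=O(\varepsilon),\qquad DN_1=O(\varepsilon^{5/8}),\qquad DN_2=O(\varepsilon^{1/2}).\tag{C3}
$$
These bounds follow term by term.

- In the first term, $\kappa=c_1v_0$ on $\Gamma$, and replacing a coefficient by its trace costs $O(\varepsilon|z|)$. The residual is $O(\varepsilon)$, and the derivative differs from $\mathcal A_1q$ by $O(\varepsilon^{7/8})$.
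- The second term differs from $B$ by a term with derivative $O(|X|+|X|^2/\varepsilon)=O(\varepsilon^{3/4})$.
- The second line and its derivative are $O(\varepsilon)$.
- The third line minus $\mathcal L_\varepsilon W$ has derivative $O(\|W\|_2)=O(\varepsilon^{5/8})$ in $(\zeta,v_1)$. Its derivative in $W$ is $O(\varepsilon^{7/8})$ relative to $\|\cdot\|_2$.
- In (C1), $p-Ih-J(\phi-1_E)$ is $O(\varepsilon^{1/2})$ in $L^2$, with derivative $O(\varepsilon)$. The choice of $v_\varepsilon$ makes the residual $O(\varepsilon)$.

The term $B$ only satisfies $DB=O(\varepsilon^{-1/8})$. However, $\mathcal L_0(zQ')=2Q''$, so $\int Z\cdot Q''=0$, and $\Pi B$ is negligible.

**Contraction.** By Lemma C and the invertibility of $\mathcal A$, the linear part of (C2) with data $(R,R_2)$ has a unique solution, and
$$
|X|\le C\big(\|\Pi R\|+\varepsilon^{1/4}\|R\|_0+\|R_2\|_{L^2\times\mathbb R}\big).
$$
So (C2) is a fixed point problem with Lipschitz constant $O(\varepsilon^{1/8})$, and it has a solution with $|X|=O(\varepsilon)$. Then $B+N_1=O(\varepsilon)$, and Lemma C improves the bound to
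$$
\|\zeta\|_{H^2}+\|v_1\|_{H^2}+\|W\|_2\le C\varepsilon.\tag{C4}
$$
Undoing the pull-back gives a steady state, smooth by elliptic regularity, with the limits in part 1 of Theorem 2.

Wherever $n\le0$, $U$ is close to $U_-$, so $G(w)<\mu$ there. The maximum principle excludes a negative minimum of $n$, and the strong maximum principle gives $n>0$. The $w$ equation likewise excludes a nonpositive minimum of $w$.

## Appendix D. Stability of the patterns

We now drop all symmetry restrictions. Let $\mathcal L$ be the linearisation at the steady state. It is sectorial with compact resolvent. Its eigenvalues in $\operatorname{Re}\lambda\ge0$ are uniformly bounded, because the diffusion part is self-adjoint and nonpositive, and the reaction part is bounded.

Let $\mathcal T$ be the space of translation modes $\varepsilon\,\mathbf e\cdot\nabla(U,h)$, where $\mathbf e$ is orthogonal to any direction in which $E$ is invariant.

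**Reduced equations.** Consider $(\mathcal L-\lambda)(\Phi,H)=\varepsilon\,\mathbf e\cdot\nabla(U,h)$ with $\operatorname{Re}\lambda\ge0$, pulled back as in Appendix C. Put
$$
\mathsf D=\chi(1+\chi'\zeta)^{-1}\partial_d,\qquad Y=\varepsilon\mathsf DU .
$$
By (C4), $\sup_\ell\|Y-q\|_{L^2(dz)}=O(\varepsilon)$. We can therefore write uniquely
$$
\Phi=-\varepsilon^{-2}\omega Y+V,\qquad\Pi V=0,\qquad\omega\in H^2(\Gamma).
$$
Set $\lambda=\varepsilon^2\Lambda$ and $\mathcal N=\|\omega\|_{H^2}+|\Lambda|\|\omega\|+\|H\|_{H^1}+|\mathbf e|$.

Let $\mathcal L_U=\varepsilon^2\Delta_\zeta+F_U(U,h)$, which differs from $\mathcal L_\varepsilon$ by $O(\varepsilon)$ as a map from $\|\cdot\|_2$ to $\|\cdot\|_0$. The steady state, pulled back with $\zeta+t\omega$, solves the corresponding pulled-back equation for every small $t$. Differentiating in $t$ and using (C2) gives the identity
$$
\varepsilon^{-2}\mathcal L_U(\omega Y)=R_\omega:=(\omega''+\kappa^2\omega)q-D_\zeta(B+N_1)\omega-\omega F_h\mathsf Dv .
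$$
From (B2), (C3) and (C4),
$$
\|R_\omega\|_0\le C\big(\|\omega\|_{H^2}+\varepsilon^{-1/2}\|\omega\|\big),\qquad\Pi R_\omega=-\mathcal S\omega+O(\varepsilon^{1/2})\|\omega\|_{H^2},
$$
where $\mathcal S\omega=-\omega''-\kappa^2\omega-c_1\omega\,\partial_dv_0$. The equation for $\Phi$ becomes
$$
(\mathcal L_U-\lambda)V+\Lambda\omega Y=R_\omega-F_hH+\varepsilon\,\mathbf e\cdot\nabla U.\tag{D1}
$$
Lemma C gives $\|V\|_2\le C\varepsilon^{-1/2}\mathcal N$, so $\|V\|_{L^2}\le C\mathcal N$. Its second estimate gives, in $L^2(\Gamma)$,
$$
(\Lambda+\mathcal S)\omega=c_1H|_\Gamma+\mathbf e\cdot\nabla d+O(\varepsilon^{1/2}\mathcal N).\tag{D2}
$$
A subscript $n$ will denote the biomass component. Since $-\int h_MI'(Q_n)Q_n'\,dz=J$, the surface water equation becomes, in $H^{-1}$ with measure $\varrho\,dx$,
$$
-\sigma^{-1}\Delta_\zeta H+J\omega\delta_\Gamma+\varepsilon\big[(\lambda+I)H+hI'V_n\big]=O\big(\varepsilon^{1/2}\|\omega\|+\varepsilon^3|\mathbf e|\big).\tag{D3}
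$$

**Stability.** Suppose the second variation is nonnegative. We claim that, for small $\varepsilon$, every solution $(\Phi,H)$ as above lies in $\mathcal T$. If not, take counterexamples with $\varepsilon\to0$, and pass to a subsequence on which $E$ and $\sigma$ converge.

*Case 1: $\Lambda$ is bounded.* Elements of $\mathcal T$ have $\omega=-\varepsilon^2(\mathbf e\cdot\nabla d+O(\varepsilon|\mathbf e|))$. By adding one, we may take $\omega$ orthogonal to the translation modes of $E$. Normalise $\mathcal N=1$.

By (D2), (D3) and compactness, a subsequence of $(\omega,H,\mathbf e,\Lambda)$ converges strongly, with $\omega$ in $H^2$ and $H$ in $H^1$. Testing (D3) with 1 gives $\int_\Gamma\omega=0$ in the limit. Moreover $H=\text{const}-\sigma J\mathcal G(\omega\delta_\Gamma)$, so
$$
(\Lambda+\mathcal J)\omega=\text{const}+\mathbf e\cdot\nabla d .
$$
Pairing with $\bar\omega$ and using nondegeneracy gives $\omega=0$. Then $H$ is constant, and $c_1H+\mathbf e\cdot\nabla d=0$. Integrating over $\Gamma$ gives $H=0$, and hence $\mathbf e=0$. This contradicts $\mathcal N=1$.

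*Case 2: $|\Lambda|\to\infty$.* Since $\lambda\ne0$, adding an element of $\mathcal T$ makes $\mathbf e=0$. Then $\lambda$ is an eigenvalue, and we may assume $\lambda\to\lambda_0$. Normalise $\mathcal N=1$, so that $\|\omega\|\le1/|\Lambda|\to0$.

By (D2) and the resolvent bound for $\mathcal S$, $\|H\|_{H^1}$ stays away from zero. Testing (D3) with $\bar H$ gives $\nabla H\to0$. So $H$ tends to a constant $H_0\ne0$. Integrating (D2) gives $\Lambda\int_\Gamma\omega\to c_1|\Gamma|H_0$.

By (D1), a weak $L^2$ limit $V_0$ of $V$ solves $(\lambda_0-F_U(U_\pm))V_0=F_hH_0$ on the two sides of $\Gamma$. Its biomass component vanishes on bare soil. On $E$ it equals $mI_+H_0/(\lambda_0^2+A\lambda_0+K)$. Here $I_+=I(n_+)$, $m$ and $b<1$ are evaluated at $n_+$, and
$$
A=\nu+\gamma m,\qquad K=\gamma\mu m(1-b)>0 .
$$
Test (D3) with 1, and divide by $\varepsilon|\mathbb T|H_0$. With $\bar I=\phi I_+ +(1-\phi)I(0)$, we obtain
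$$
\frac{c_1J|\Gamma|/|\mathbb T|+o(1)}{\varepsilon\Lambda}+\mathcal D(\lambda_0)=o(1),\qquad \mathcal D(\lambda)=\lambda+\bar I+\frac{\phi\gamma\mu bmI_+}{\lambda^2+A\lambda+K}.
$$
If $\lambda_0=0$, then $\mathcal D(0)>0$ forces $1/(\varepsilon\Lambda)$ to have a negative limit. This contradicts $\operatorname{Re}\Lambda\ge0$.

If $\lambda_0\neq0$, then $|\varepsilon\Lambda|\to\infty$, so $\mathcal D(\lambda_0)=0$. The numerator of $\mathcal D$ is a cubic with positive coefficients. Its Routh–Hurwitz quantity satisfies
$$
(A+\bar I)(A\bar I+K)-\bar IK-\phi\gamma\mu bmI_+>\bar I(A^2-\gamma\mu m)\ge\bar I\gamma m(4\nu-\mu)\ge0 .
$$
All its roots therefore have negative real part, which is again a contradiction.

The claim shows that 0 is a semisimple eigenvalue with eigenspace $\mathcal T$, and that all other spectrum lies in $\operatorname{Re}\lambda<0$. For a parabolic system, these properties imply exponential convergence of nearby solutions to a point of the manifold of equilibria tangent to $\mathcal T$ [21]. Here that manifold consists of the translates.

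**Instability.** Suppose instead that $\mathcal J\omega_0=-\Lambda_0\omega_0+\text{const}$, with $\Lambda_0>0$ and $\omega_0\neq0$ of mean zero. Take a small closed disc about $\Lambda_0$, in the right half-plane, containing no other eigenvalue of this limit problem. Assume that $\varepsilon^{-2}\mathcal L$ has no spectrum in the disc along a sequence $\varepsilon\to0$, and solve
$$
(\mathcal L-\varepsilon^2\Lambda)(\Phi,H)=(\omega_0q,0).
$$
Equations (D2) and (D3) hold with $\omega_0$ in place of $\mathbf e\cdot\nabla d$.

On the boundary circle, $\mathcal N$ is bounded. Otherwise the compactness argument of Case 1 would give a limit eigenvalue on that circle. The same argument then gives $\omega\to\omega_0/(\Lambda-\Lambda_0)$ uniformly on the circle. But $\omega$ is analytic in $\Lambda$ on the disc, so its contour integral vanishes. This contradiction completes the proof of Theorem 2. ∎
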